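\documentclass[reprint, amsmath, amssymb, aps]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\bar{P}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title{Self-consistent chaos for one particle with any two distinct waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The self-consistent Hamiltonian of one particle and two waves is studied for arbitrary wavenumbers, frequencies and couplings.
We prove that it has an analytic, translation-invariant third integral if and only if the waves share both their wavenumber and their frequency.
In every other case it has horseshoes, even when the phase velocities coincide and a test particle would move regularly.
For detuned commensurate waves of large amplitude, we show that the topological entropy grows at least logarithmically with the amplitude, and we locate the invariant tori that bound the chaotic zone.
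We also count the locked states of co-propagating waves exactly.
\end{abstract}

\maketitle

\textbf{
A particle coupled to a single wave moves regularly, even when it acts back on the wave.
With a second wave, simulations have shown chaos in a limited range of momentum and detuning, and mostly regular motion elsewhere.
Here we prove that a second wave always destroys integrability, unless it is a copy of the first.
Chaos also survives at large momentum, on energy levels where the particle is resonant with the waves.
There the particle can select a new mean velocity at every beat of the waves, independently of its past, within a range that we determine.
}

\section{Introduction}\label{sec:intro}

In a collisionless plasma, resonant electrons and Langmuir waves exchange energy and momentum.
This exchange is described by a Hamiltonian in which $M$ harmonic oscillators are coupled to $N$ particles~\cite{ONeil,Mynick,EEbook}.
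Its smallest instances isolate the mechanisms by which the coupling produces chaos.
The case $N=M=1$ is integrable~\cite{Adam}.
Gomes \textit{et al.}~\cite{Gomes} explored the chaotic case $N=2$, $M=1$, and remarked that chaos also occurs for one particle and two waves with different phase velocities.

Lazarotto, Caldas and Elskens~\cite{LCE} studied the latter case, $N=1$, $M=2$, for equal wavenumbers and equal couplings.
They reduced it to two degrees of freedom and determined its locked states and its chaotic area numerically.
They found chaos at moderate momentum and detuning, and argued that regularity prevails when either is large.
Unequal couplings and unequal wavenumbers were left open.
We know of no proof of chaos in this model.

More is known when the waves are prescribed.
A slowly modulated separatrix splits at a rate given by the variation of its area~\cite{Neishtadt,Robinson}, and its tangle covers the region that it sweeps~\cite{EE91,Kaper}.
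Following the anti-integrable limit of Aubry and Abramovici~\cite{AA}, Bolotin and MacKay constructed multibump orbits for slowly time-dependent Lagrangians~\cite{BM,BT}, and Bolotin treated slow-fast Hamiltonians~\cite{Bolotin}.
These general results rest on a nondegeneracy condition that must be checked for each system.
For the driven pendulum, chaos and its velocity range were recently established with computer assistance~\cite{Capinski}.

In this work we keep the feedback on the waves and settle the integrability of the two-wave model for all values of its seven parameters.
This includes waves with a common phase velocity, for which chaos is due to the feedback alone.
For detuned waves we also bound the entropy from below and, in the commensurate case, find the asymptotic width of the chaotic zone.
The proofs combine the ideas above with the variational methods of Aubry and Mather~\cite{ALD,Mather}.

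Sec.~\ref{sec:model} presents the model and its reduction, and Sec.~\ref{sec:locked} classifies the locked states.
Sec.~\ref{sec:chaos} states and proves the results on chaos.
The appendices supply the action estimates, the incommensurate case and the case of equal phase velocities.

\section{The wave-particle Hamiltonian}\label{sec:model}

\subsection{The generic model}

With particle variables $(x_i,p_i)$ and wave variables $(\theta_j,I_j)$, the Hamiltonian is~\cite{EEbook}
\begin{equation}\label{eq:full}
\begin{split}
H ={}& \sum_{i=1}^N \frac{p_i^2}{2m} + \sum_{j=1}^M \omega_j I_j \\
&- \sum_{i,j} b_j \sqrt{2I_j}\cos(k_j x_i-\theta_j).
\end{split}
\end{equation}
We assume $\omega_j>0$, $k_j\neq0$ and $b_j>0$, since the sign of a coupling can be absorbed in $\theta_j$.
Translation invariance gives the second constant $P=\sum_i p_i+\sum_j k_jI_j$.

\subsection{One particle with two waves}

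Let $N=1$ and $M=2$.
We choose the units and the orientation so that $m=k_1=1$, and write $k=k_2$.
As in Ref.~\cite{LCE}, we use the frame of wave 1 and the relative phases $\phi_j=\theta_j-k_jx$.
With
\begin{equation*}
\bP=P-\omega_1,\qquad \Delta=\omega_2-k\omega_1,
\end{equation*}
the function $H'=H-\omega_1P+\omega_1^2/2$ becomes
\begin{equation}\label{eq:red}
\begin{split}
H'&=\frac{p^2}{2}+\Delta I_2-\sum_{j=1}^2 b_j\sqrt{2I_j}\cos\phi_j,\\
p&=\bP-I_1-kI_2 ,
\end{split}
\end{equation}
where $p$ is now the particle velocity in that frame.
The detuning $\Delta$ vanishes exactly when the phase velocities agree.
The model of Ref.~\cite{LCE} is the case $k=b_1=b_2=1$, and its energy is $H'-\bP^2/2$.

For $z_j=\sqrt{2I_j}\,e^{i\phi_j}$, the equations of motion read
\begin{equation}\label{eq:motion}
\frac{dz_j}{dt}=i(\Omega_jz_j-b_j),\quad \Omega_1=-p,\quad \Omega_2=\Delta-kp .
\end{equation}
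We call the waves \emph{identical} if $k=1$ and $\Delta=0$.
Then $\Omega_1=\Omega_2$, so $|b_2z_1-b_1z_2|^2$ is a third integral, as noted in Ref.~\cite{LCE} for equal couplings.

\section{Locked solutions}\label{sec:locked}

Equilibria of Eq.~(\ref{eq:motion}) satisfy $z_j=b_j/\Omega_j$.
They are therefore in one-to-one correspondence with the roots $p$ of
\begin{equation}\label{eq:G}
G(p):=p+\frac{b_1^2}{2p^2}+\frac{kb_2^2}{2(\Delta-kp)^2}=\bP .
\end{equation}
Let $k>0$ and $\Delta\neq0$, and denote the two poles by $c_-<c_+$.
On $(-\infty,c_-)$, $G$ increases from $-\infty$ to $+\infty$.
On each of $(c_-,c_+)$ and $(c_+,\infty)$, it is strictly convex and tends to $+\infty$ at both ends.
Thus one locked state always exists, and a pair appears when $\bP$ exceeds each of the two local minima of $G$.

Away from these thresholds there are exactly one, three or five locked states.
The signs of the $\Omega_j$ fix both phases, so each root gives one state, and each pattern of phases carries at most two.
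This sharpens the numerical count of Ref.~\cite{LCE}, which attaches both values of $\phi_1$ to each root of a squared equation.

With $g_j=k_j^2b_j^2/\Omega_j$, linearization gives the equation
\begin{equation*}
(\zeta^2+\Omega_1^2+g_1)(\zeta^2+\Omega_2^2+g_2)=g_1g_2
\end{equation*}
for the eigenvalues $\zeta$.
The product of the two roots $\zeta^2$ is $\Omega_1^2\Omega_2^2G'(p)$, where $G'=1+\sum_j g_j/\Omega_j^2$.
The slower state of each pair has $G'<0$ and is a saddle-center.
The state with $p<c_-$ is stable, since the Hessian $\delta p^2+\sum_j\Omega_j|\delta z_j|^2$ is positive.
For the faster state with $p>c_+$, both $g_j$ are negative and $G'>0$ forces $\Omega_j^2+g_j>0$, so this state is elliptic.
The remaining state is complex unstable exactly when $(\Omega_1^2+g_1-\Omega_2^2-g_2)^2+4g_1g_2<0$.

\section{Horseshoes and transport barriers}\label{sec:chaos}

We call a level $H'=E$ at given $\bP$ \emph{chaotic} if it contains a hyperbolic periodic orbit with a transverse homoclinic orbit.
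Such a level contains a horseshoe, and its topological entropy $\htop$ is positive.

\begin{theorem}\label{th:main}
If the waves are not identical, the levels are chaotic for a nonempty open set of values $(\bP,E)$.
Every real-analytic, translation-invariant first integral of Hamiltonian (\ref{eq:full}), with $N=1$ and $M=2$, is then functionally dependent on $H$ and $P$.
\end{theorem}

We first treat $\Delta\neq0$, for which more can be said, and complete the proof in Sec.~\ref{sec:integr}.

\subsection{Detuned waves of large amplitude}

Consider a level for which
\begin{equation*}
I_2^0=E/\Delta\quad\text{and}\quad I_1^0=\bP-kI_2^0
\end{equation*}
are positive.
Define the total amplitude $A=\sum_j b_j\sqrt{2I_j^0}$, the fractions $a_j=b_j\sqrt{2I_j^0}/A$, and
\begin{equation}\label{eq:small}
\eps=\frac{|\Delta|}{\sqrt A},\qquad \eta=\frac{1}{|\Delta|A}.
\end{equation}
Here $\eps$ compares the beat frequency with the bounce frequency, and $\eta$ measures the feedback.
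Both tend to zero as $A\to\infty$ at fixed $\Delta$.

With $\sigma=\mathrm{sgn}\,\Delta$, introduce variables $(x,y,\tau,\mathcal K)$ by
\begin{align*}
\phi_1&=\pi-\sigma x, & \phi_2&=\pi-\sigma(kx-\tau),\\
p&=\sigma\sqrt A\,y, & I_2&=I_2^0-A\mathcal K/\Delta .
\end{align*}
Then $\sum_j(I_j-I_j^0)\,d\phi_j=\sqrt A\,(y\,dx-\mathcal K\,d\tau/\eps)$, and the equation $H'=E$ takes the form
\begin{equation*}
\begin{split}
\mathcal K=\frac{y^2}{2}&+\sqrt{a_1^2+2\sigma\eta b_1^2(k\mathcal K-\eps y)}\,\cos x\\
&+\sqrt{a_2^2-2\sigma\eta b_2^2\mathcal K}\,\cos(kx-\tau).
\end{split}
\end{equation*}
On any bounded range of $y$, the implicit function theorem solves it for small $\eta$.
The orbits on this part of the level are thus exactly those of $K=\mathcal K-1$ in the time $s=\tau/\eps$, where
\begin{equation}\label{eq:K}
\begin{split}
K&=\frac{y^2}{2}-W(x,\tau)+\eta R(x,y,\tau),\\
W&=a_1(1-\cos x)+a_2\big(1-\cos(kx-\tau)\big).
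\end{split}
\end{equation}
The remainder $R$ is analytic and bounded with its derivatives, uniformly in $\eps,\eta$.
Moreover $d\tau/dt=|\Delta|(1+O(\eta))$.
From now on a dot denotes $d/ds$.

The Hamiltonian $K$ is periodic under the lattice
\begin{equation*}
\Lambda=\{(x,\tau):\ x\in2\pi\mathbb Z,\ kx-\tau\in2\pi\mathbb Z\}.
\end{equation*}
This is the zero set of $W$, that is, the set of points where crests of the two waves coincide.

Suppose that $k=n/q$ in lowest terms, with $q>0$.
The points of $\Lambda$ then lie on the lines $\tau\in T\mathbb Z$, spaced by $L$ on each line, where $T=2\pi/q$ and $L=2\pi q$.
We call the interval between two such lines a \emph{beat}.
The action of the frozen separatrix is
\begin{equation*}
S(\tau)=\int_0^L\sqrt{2\big(W-\min_xW\big)}\,dx,\qquad S_0=S(0).
\end{equation*}
For all amplitudes and wavenumbers,
\begin{equation}\label{eq:Smax}
S(\tau)<S_0\quad\text{if }\tau\notin T\mathbb Z .
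\end{equation}
Indeed, let $X$ minimize $W(\cdot,\tau)$, and put $U(\xi)=W(X+\xi,\tau)-W(X,\tau)\geq0$.
The even part of $U$ is
\begin{equation*}
a_1\cos X\,(1-\cos\xi)+a_2\cos(kX-\tau)\,(1-\cos k\xi).
\end{equation*}
Since $(X,\tau)\notin\Lambda$, this is less than $W(\xi,0)$ for almost all $\xi$.
Concavity of the square root gives Eq.~(\ref{eq:Smax}).

For $J>S(\tau)$, let $\alpha(J,\tau)$ be the energy of the frozen passing orbit of action $J$, so that $\int_0^L\sqrt{2(\alpha+W)}\,dx=J$.
For $0\le J\leq S(\tau)$, set $\alpha=-\min_xW$.
The frozen mean velocity and its average over a beat are
\begin{equation*}
u(J,\tau)=\frac{L}{\int_0^L[2(\alpha+W)]^{-1/2}dx},\quad v(J)=\frac1T\int_0^Tu\,d\tau .
\end{equation*}
Both are continuous, and $u=0$ exactly when $J\leq S(\tau)$.
By Eq.~(\ref{eq:Smax}), the velocity $v_*=v(S_0)$ is positive.

Finally, a \emph{barrier} is an invariant surface $y=g(x,\tau)$, with $g$ Lipschitz, of period $L$ in $x$ and $2\pi$ in $\tau$.
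Its action is $J_g=\int_0^Lg\,dx$.

\begin{theorem}\label{th:zone}
Fix $k$, $b_1$, $b_2$, $a_1\in(0,1)$ and $\delta\in(0,1)$.
The following holds whenever $\eps$ and $\eta$ are both small enough.

(a) If $k$ is rational, then for every sequence of points $(x_i,iT)\in\Lambda$, $i\in\mathbb Z$, with
\begin{equation}\label{eq:adm}
\eps|x_{i+1}-x_i|\leq(v_*-\delta)T,
\end{equation}
some orbit satisfies $|x-x_i|\leq\delta$ at $\tau=iT$ for all $i$.
Moreover,
\begin{equation}\label{eq:entropy}
\htop\geq(1-\delta)\frac{|\Delta|}{T}\ln\frac1\eps .
\end{equation}

(b) If $k$ is rational, there are two barriers with $S_0<\pm J_g<S_0+\delta$.
Every barrier between them has $|J_g|>S_0-\delta$.

(c) If $k$ is irrational, then $\htop\geq|\Delta|/\delta$.
\end{theorem}

\subsection{Orbits with prescribed itineraries}\label{sec:itin}

We multiply $R$ by a smooth function of $y$ equal to one for $|y|\leq Y$ and to zero for $|y|\geq2Y$.
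For small $\eta$, $K$ is then uniformly convex in $y$, and its Lagrangian satisfies
\begin{equation}\label{eq:L}
\big|\mathcal L-\dot x^2/2-W\big|\leq C\eta .
\end{equation}
By Tonelli's theorem, minimizers of the action $\int\mathcal L\,ds$ with fixed ends exist and are solutions.

The cutoff does not affect the orbits that we construct.
Along any solution, $|dK/d\tau|=|\partial_\tau K|\leq2$ for small $\eta$.
Consider a solution on a $\tau$-interval of length at most $2\pi$, with mean velocity at most $v_*+1$ in modulus (at most $1$ for irrational $k$).
At some instant its velocity obeys the same bound, so $|y|$ is bounded throughout by a constant independent of $Y,\eps,\eta$.
We fix $Y$ above this constant and, for rational $k$, above the values of $|y|$ on the frozen orbits with $J\leq S_0+2$.

For $\lambda\in\Lambda$, we call the segment $\lambda+[-r,r]\times\{0\}$ a \emph{gate}, with $r<1$.
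For a step from $\lambda$ to a later point $\lambda'\in\Lambda$, let $h(\xi,\xi')$ be the least action from $\lambda+(\xi,0)$ to $\lambda'+(\xi',0)$.
The key estimate is
\begin{equation}\label{eq:gate}
h(\xi,\pm r)>h(\xi,0),\qquad h(\pm r,\xi')>h(0,\xi')
\end{equation}
for all $|\xi|,|\xi'|\leq r$.
Appendix~\ref{app:action} proves it for all steps obeying Eq.~(\ref{eq:adm}), with a fixed $r\leq\delta$.

Given a finite sequence of such steps, minimize $\sum_ih_i(\xi_i,\xi_{i+1})$ over $|\xi_i|\leq r$, with the first and last $\xi_i$ set to zero.
By Eq.~(\ref{eq:gate}), no $\xi_i$ equals $\pm r$ at the minimum.
The concatenated path therefore minimizes the action locally across each gate, so it is a solution.
All these solutions have $|y|\leq Y$, and compactness yields an orbit for every bi-infinite sequence.

Now take two sequences of steps that start from the same gate, and consider the first step at which they differ.
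The two values of $x$ differ by at most $2r$ at the start of that step, and by at least $2\pi-2r$ at its end.
At some intermediate $\tau$ they differ by $\pi$, so the phases $\phi_1$ are opposite.
Distinct words thus give separated orbits.

We may assume $\delta<v_*$.
Then at least $c/\eps$ steps are allowed at each beat, with $c>0$ fixed.
In the time $\tau$, the compact invariant set of orbits staying in $|y|\leq Y$ has entropy at least $T^{-1}\ln(c/\eps)$.
By the variational principle and Abramov's formula, returning to the time $t$ multiplies the entropy by $|\Delta|(1+O(\eta))$.
This proves part (a).
Appendix~\ref{app:irr} adapts the construction to part (c).

\subsection{The last invariant tori}

For the existence of barriers we use Arnold's theorem on perpetual adiabatic invariance~\cite[Sec.~6.4.6]{AKN}.
It concerns an analytic Hamiltonian periodic in $\tau=\eps s$, on a range of actions where all frozen orbits are closed.
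If the $\tau$-averaged frequency has a nonzero derivative with respect to the action, then for small $\eps$ most of this range is filled by smooth invariant tori close to the surfaces of constant action.

By Eq.~(\ref{eq:Smax}), the frozen orbits with $S_0+\delta/3\leq|J|\leq S_0+2\delta/3$ are passing orbits for every $\tau$.
At $\eta=0$ their averaged frequency is $2\pi v(|J|)/L$ in modulus, and $v'>0$ because the period decreases with the energy.
These properties hold uniformly for small $\eta$, which gives the two barriers of part (b).

Now let $g$ be any barrier between them.
Invariance implies that the form $g\,dx-K(x,g,\eps s)\,ds$ is closed.
Hence it equals $d\Psi$ for some function $\Psi$, and $J_g$ does not depend on $\tau$.
Since $\mathcal L\geq g\dot x-K(x,g,\eps s)$, the action of any path is at least the increment of $\Psi$.
Equality holds for orbits on the barrier, which are therefore minimizers.

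Put $\psi(x)=\Psi(x,0)$, and apply Lemma~\ref{lem:arrive} of Appendix~\ref{app:action} to the orbit of the barrier through $(L/2,0)$.
The beats before and after this point give, respectively,
\begin{align*}
\psi(L/2)&\geq\min\{\psi(0),\psi(L)\}+S_0/2-o(1),\\
\psi(L/2)&\leq\max\{\psi(0),\psi(L)\}-S_0/2+o(1).
\end{align*}
Therefore $|J_g|=|\psi(L)-\psi(0)|\geq S_0-o(1)$, which completes part (b).

It follows that $v_*$ cannot be increased in part (a).
An orbit that reverses its direction lies between the two tori and cannot overtake the orbits that they carry.
Its mean velocity over a beat is thus at most $v(S_0+\delta)+o(1)$ in modulus.

\subsection{Absence of a third integral}\label{sec:integr}

We now prove Theorem~\ref{th:main}.
For $\Delta\neq0$, Theorem~\ref{th:zone} gives levels containing a compact invariant set with positive entropy and no equilibrium.
Appendix~\ref{app:equal} does so for $\Delta=0$, $k\neq1$.
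By Katok's theorem~\cite{Katok,LianYoung}, a smooth three-dimensional flow with such a set has a transverse homoclinic orbit to a hyperbolic periodic orbit.
This orbit persists on nearby levels, which proves the first assertion.

The second follows by a classical argument~\cite{Moser}.
A translation-invariant analytic integral $\Phi$ is a function of $(z_1,z_2,\bP)$.
On a chaotic level it is constant on the unstable manifold of the periodic orbit, and this manifold accumulates on itself by the inclination lemma.
Hence $\Phi$ is constant along short analytic arcs transverse to the manifold, and so on an open part of the level.
By Fubini's theorem, the analytic form $d\Phi\wedge dH'\wedge d\bP$ vanishes on a set of positive measure.
It therefore vanishes identically.

\subsection{Dependence on the control parameters}

Consider the model of Ref.~\cite{LCE} on the level $E=\Delta\bP/2$.
Then $A=2\sqrt{\bP}$, $L=T=2\pi$ and $S_0=8$, and Theorem~\ref{th:zone} applies for
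\begin{equation*}
C_1\bP^{-1/2}\leq|\Delta|\leq\bP^{1/4}/C_1
\end{equation*}
with a large constant $C_1$.
Appendix~\ref{app:equal} covers smaller nonzero detunings.
Hence there is a constant $C_2$ such that chaotic levels exist throughout the region
\begin{equation}\label{eq:region}
\bP\geq C_2,\qquad 0<|\Delta|\leq\bP^{1/4}/C_2 .
\end{equation}
At any fixed $\Delta\neq0$, Eq.~(\ref{eq:entropy}) gives
\begin{equation*}
\htop\geq(1-o(1))\frac{|\Delta|}{8\pi}\ln\bP\qquad(\bP\to\infty).
\end{equation*}

The last barriers have mean momenta close to $\pm(4\sqrt2/\pi)\bP^{1/4}$, while Eq.~(\ref{eq:red}) confines the whole level to $|p|\leq(1+o(1))\sqrt{|\Delta|\bP}$.
The ratio of these quantities is about $8\sqrt\eta/\pi$.
Along the curve $|\Delta|=C_1\bP^{-1/2}$, the zone without barriers therefore spans a fixed fraction of the momentum range, however large $\bP$ is.

In the convention of Ref.~\cite{LCE}, these levels have energy $(\Delta\bP-\bP^2)/2$.
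Scans at fixed energy miss them at large $\bP$, so there is no conflict with the numerical results of that work.
However, the decoupling of the waves at large momentum that was inferred there does not extend to all energies.

For counter-propagating waves ($k<0$) one has $\Delta>0$, and $a_1$ tends to a limit in $(0,1)$ as $E\to\infty$ at fixed $\bP$.
A small change of $a_1$ can be absorbed in the remainder of Eq.~(\ref{eq:K}).
In this case all sufficiently high levels are chaotic, for every value of $\bP$.

\section{Conclusions}

One particle coupled self-consistently to two waves has an analytic, translation-invariant third integral only when the waves are identical.
No imbalance between the couplings and no choice of distinct wavenumbers restores it.
Equal phase velocities do not restore it either, although the test-particle model is then integrable.
Since $N$ particles with the same position and velocity move as one heavier particle, the entropy is also positive for every $N$ with two distinct waves.

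For detuned commensurate waves, the last barriers sit at the separatrix action of the waves in phase.
Between them the particle follows any sequence of mean velocities below $v_*$ in modulus, and the entropy grows without bound with the amplitude.

Some questions remain.
Our thresholds are asymptotic, and for co-propagating waves we make no claim about the reduced system at a given small or negative $\bP$.
We also do not prove that chaotic orbits have positive measure, and zones of separatrix crossing can contain stable islands~\cite{NSTV}.
Three or more waves would require another method, because our variational argument uses the reduction to one and a half degrees of freedom.

\section*{Data availability}

No data were generated for this work.

\appendix

\section{Action estimates}\label{app:action}

Let $k$ be rational, and let $\lambda'$ be one beat later than $\lambda$.
Write $W_0(x)=W(x,0)$ and $d(\xi)=\int_0^{|\xi|}\sqrt{2W_0}\,dx$.
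The function $W_0$ is even, $L$-periodic, at most $2$, and positive on $(0,L)$.
The symbol $o(1)$ refers to $\eps,\eta\to0$, uniformly in the step and in the other endpoint.

\begin{lemma}\label{lem:arrive}
Fix $\xi'\in(0,L)$.
If a minimizer for $h(\xi,\xi')$ has $|y|\leq Y$, then
\begin{equation*}
\begin{split}
h(\xi,\xi')\geq\min\{&h(\xi,0)+d(\xi'),\\
&h(\xi,L)+S_0-d(\xi')\}-o(1).
\end{split}
\end{equation*}
The same holds with $(\xi',L)$ replaced by $(-\xi',-L)$, and with the roles of the two ends exchanged.
\end{lemma}

\emph{Proof.}
Place $\lambda'$ at the origin.
Fix a small $\rho>0$, let $w>0$ be the minimum of $W_0$ on $[\rho,L-\rho]$, and put $\ell=2+(L^2+5)/w$.
On the window $-\ell\leq s\leq0$, replacing $\mathcal L$ by the frozen Lagrangian $\dot x^2/2+W_0$ changes the action of any path by at most $C\ell(\eta+\eps\ell)=o(1)$.

If the minimizer stayed in $[\rho,L-\rho]$ during the window, its frozen action there would be at least $w\ell$.
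A path that goes to $0$ in unit time, waits, and goes to $\xi'$ in unit time costs at most $L^2+4$.
This contradicts minimality, so the minimizer equals $\rho$ or $L-\rho$ at some time $s_1$ in the window.
Its speed is bounded, so $|s_1|\geq\rho$ if $\rho$ is small.

Suppose that $x(s_1)=\rho$.
Since $\dot x^2/2+W_0\geq\sqrt{2W_0}\,|\dot x|$, the frozen action after $s_1$ is at least $d(\xi')-2\rho$.
Replace this piece by motion to $0$ at unit speed followed by rest, which costs at most $3\rho$.
We obtain
\begin{equation*}
h(\xi,0)\leq h(\xi,\xi')-d(\xi')+5\rho+o(1).
\end{equation*}
If $x(s_1)=L-\rho$, the same argument ends at $L$, with $S_0-d(\xi')$ in place of $d(\xi')$.
As $\rho$ is arbitrary, the estimate follows.
The other cases have the same proof. \hfill$\square$

\begin{lemma}\label{lem:cost}
Fix $J\in(0,S_0)$ and $0<v_1<v(J)$.
If the total displacement $D$ of the paths defining $h(\xi,\xi')$ satisfies $\eps|D|\leq v_1T$, then
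\begin{equation*}
h(\xi,\xi'\pm L)=h(\xi\mp L,\xi')\leq h(\xi,\xi')+J+o(1).
\end{equation*}
\end{lemma}

\emph{Proof.}
The equality is periodicity in $x$.
Minimizers for $h(\xi-L,\xi'+L)$ and $h(\xi,\xi')$ must cross.
Exchanging their tails, as in Aubry's crossing lemma~\cite{ALD}, gives
\begin{equation*}
h(\xi,\xi'+2L)+h(\xi,\xi')\geq2h(\xi,\xi'+L).
\end{equation*}
Hence $j\mapsto h(\xi,\xi'+jL)$ is convex on $\mathbb Z$.

We next use the one-dimensional homogenization formula~\cite{LPV}, in the following elementary form.
Divide the beat into $Q\simeq\eps^{-1/2}$ parts of equal duration $s_Q=T/(Q\eps)$.
Freeze $\tau$ at a value $\tau_i$ in each part, and drop the remainder in Eq.~(\ref{eq:L}).
This changes the action of any path by at most $C(\eta+1/Q)/\eps=o(1/\eps)$.

With $\alpha_i=\alpha(J,\tau_i)$, one has
\begin{equation}\label{eq:calib}
\dot x^2/2+W+\alpha_i\geq\sqrt{2(W+\alpha_i)}\,|\dot x| ,
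\end{equation}
and the integral of the square root over a period is at least $J$.
Summing over the parts, with an error $O(1)$ in each, we find
\begin{equation*}
h(\xi,\xi')\geq JD/L-s_Q\textstyle\sum_i\alpha_i-o(1/\eps).
\end{equation*}

Now build a comparison path.
On parts with $S(\tau_i)<J$, follow the frozen orbit of energy $\alpha_i$ to the right, so that Eq.~(\ref{eq:calib}) is an equality.
On the other parts, move in unit time to a nearest minimum of $W(\cdot,\tau_i)$ and wait.
Adjust the last unit of time so that the path ends at some $\xi'+jL$.
Its displacement is
\begin{equation*}
D+jL=s_Q\textstyle\sum_iu(J,\tau_i)+O(Q)=\big(Tv(J)+o(1)\big)/\eps ,
\end{equation*}
so $j\geq c/\eps$ for a fixed $c>0$.
Its action is $J(D+jL)/L-s_Q\sum_i\alpha_i+o(1/\eps)$.
Therefore
\begin{equation*}
h(\xi,\xi'+jL)-h(\xi,\xi')\leq jJ+o(1/\eps).
\end{equation*}
Convexity bounds the first increment by $J+o(1)$.
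Moving to the left gives the other sign. \hfill$\square$

To prove Eq.~(\ref{eq:gate}), choose $J<S_0$ and $v_1$ with $v_*-\delta<v_1<v(J)$.
Then choose $r\leq\delta$ with $0<d(r)<S_0-J$.
For a step obeying Eq.~(\ref{eq:adm}) and $|\xi|\leq r$, Lemma~\ref{lem:cost} gives $h(\xi,\pm L)\geq h(\xi,0)-J-o(1)$.
Lemma~\ref{lem:arrive} then yields
\begin{equation*}
h(\xi,\pm r)-h(\xi,0)\geq\min\{d(r),S_0-J-d(r)\}-o(1),
\end{equation*}
which is positive.
The initial end is treated in the same way.

\section{Incommensurate wavenumbers}\label{app:irr}

Let $k$ be irrational, so that $W_0$ vanishes only at $0$.
Choose $r<1$ and $\tau_0<1$ so small that $\pm\partial_xW\geq c>0$ for $r\leq\pm x\leq2r$ and $|\tau|\leq\tau_0$.
Since $k$ is irrational, there are two vectors $(x_\pm,\tau_\pm)\in\Lambda$ with $x_-<0<x_+$ and $0<\tau_\pm\leq\tau_0$.
We use only these two steps.

For a step starting at the origin, consider the strip
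\begin{equation*}
\min(0,x_\pm)-r\leq x\leq\max(0,x_\pm)+r .
\end{equation*}
Add to $W$ a smooth convex function $\Pi(x)$ that vanishes on the strip and has a large constant slope, in modulus, at distance $r$ or more from it.
By periodicity and the choice of $\tau_0$, $\partial_x(W+\Pi)$ is at least $c$ to the right of the strip, and at most $-c$ to its left, during the whole step.

At a turning point of a solution,
\begin{equation*}
\ddot x=\partial_y^2K\,\partial_x(W+\Pi)+O(\eta).
\end{equation*}
Thus $x$ has no maximum to the right of the strip and no minimum to its left.
Minimizers between the two gates therefore stay in the strip, where $\Pi=0$.
Their mean velocity is $O(\eps)$, so they also satisfy $|y|\leq Y$.

At each end of the step, $W$ has a single zero in the strip, at the center of the gate.
The proof of Lemma~\ref{lem:arrive} now has only one alternative, and gives
\begin{equation*}
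h(\xi,\pm r)\geq h(\xi,0)+d(r)-o(1),
\end{equation*}
and likewise at the initial end.
So Eq.~(\ref{eq:gate}) holds, and the construction of Sec.~\ref{sec:itin} realizes every sequence of the two steps.

Two orbits that leave the same gate by different steps lie in strips extending in opposite directions.
They are at least $2\pi-2r$ apart when the shorter step ends, so distinct words again give separated orbits.
The entropy in the time $\tau$ is at least $\tau_0^{-1}\ln2$.
Since $\tau_0$ can be taken arbitrarily small, Theorem~\ref{th:zone}(c) follows.

\section{Equal phase velocities}\label{app:equal}

\subsection{Slow-fast form}

Let $\Delta=0$, which implies $k>0$.
Put $\phi_1=\pi-x$, $\phi_2=\pi-kx+\tau$, $I_2=\bP\iota$, $p=\bP^{1/4}y$, $s=\bP^{1/4}t$ and $\nu=\bP^{-3/4}$.
Then $\mathcal H=H'/\sqrt{\bP}$ is
\begin{equation*}
\mathcal H=\frac{y^2}{2}+b_1\sqrt{2(1-k\iota-\nu y)}\cos x+b_2\sqrt{2\iota}\cos(kx-\tau),
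\end{equation*}
and the equations of motion are
\begin{equation*}
\dot x=\mathcal H_y,\quad \dot y=-\mathcal H_x,\quad \dot\tau=\nu\mathcal H_\iota,\quad \dot\iota=-\nu\mathcal H_\tau ,
\end{equation*}
where subscripts denote derivatives.
At $\nu=0$, the pair $(\tau,\iota)$ is frozen and the potential is
\begin{equation*}
V=A_1\cos x+A_2\cos(kx-\tau),
\end{equation*}
with $A_1=b_1\sqrt{2(1-k\iota)}$ and $A_2=b_2\sqrt{2\iota}$.

The sum $A_1+A_2$ has a nondegenerate maximum $e_*$ at some $\iota_*\in(0,1/k)$.
For $e$ close to $e_*$, the set $V\geq e$ is a small neighborhood of $\Lambda\times\{\iota_*\}$.
Near the origin of $\Lambda$, $V$ has a nondegenerate maximum in $x$ at $X(\tau,\iota)$, with value $F(\tau,\iota)$.
The function $F$ is even in $\tau$ and has a negative definite Hessian near $(0,\iota_*)$.
Its level curves $\gamma_e=\{F=e\}$ are closed for $e$ slightly below $e_*$.

By Fenichel's theorem~\cite{Fenichel}, a compact normally hyperbolic manifold of frozen equilibria persists as a locally invariant manifold.
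This manifold and its stable and unstable fibers depend on the parameters with any prescribed finite smoothness.
We apply this to the disk of saddles $x=X$, $y=0$.
For small $\nu$, the perturbed disk meets $\mathcal H=e$ in a hyperbolic periodic orbit.
On compact sets, its invariant manifolds converge smoothly to the unions of the frozen separatrices over $\gamma_e$.
We compare their traces on a section $x=\mathrm{const}$, $y>0$, with coordinates $(\tau,\iota)$.

\subsection{Irrational $k$}

Choose $(x_1,\tau_1)\in\Lambda$, with $x_1>0$ and $|\tau_1|$ small, such that every lattice point with $0<x<x_1$ has $|\tau|>|\tau_1|$.
The best rational approximations of $k$ provide such points.
Take $e$ slightly below $\max_\iota F(\tau_1/2,\iota)$.
Then $\gamma_e$ crosses the line $\tau=\tau_1/2$ at a point where $F_\tau F_\iota\neq0$.

At this point the crests attached to the origin and to $(x_1,\tau_1)$ both have height $e$.
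All crests between them are lower, because $F$ decreases with $|\tau|$.
A frozen separatrix therefore joins the two.
The traces of the unstable and stable manifolds are $F(\tau,\iota)=e$ and $F(\tau-\tau_1,\iota)=e$.
Their normals $(\pm F_\tau,F_\iota)$ are independent.
Since $(x_1,\tau_1)$ is identified with the origin, this is a transverse homoclinic intersection, and it persists for small $\nu$.

\subsection{Rational $k$}

Let $k=n/q$ in lowest terms and $L=2\pi q$.
The frozen separatrix now joins $X$ to $X+L$, and its action is
\begin{equation*}
S(\tau,\iota)=\int_0^L\sqrt{2(F-V)}\,dx .
\end{equation*}
Both traces tend to $\gamma_e$.
Let $F^u$ and $F^s$ be the values of $F$ on them at a given angle around $\gamma_e$, and write $\{F,f\}=F_\tau f_\iota-F_\iota f_\tau$.
We recall the derivation of the adiabatic splitting formula~\cite{Neishtadt,Robinson}.

Along any orbit, $\dot F=\nu\{F,\mathcal H-F\}$.
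Take an orbit on either manifold that crosses the section at $s=0$.
Toward the periodic orbit, the bracket is $O(\exp(-c|s|)+\nu)$.
At $|s|=C\ln(1/\nu)$, with $C$ large, the orbit is within $O(\nu)$ of a frozen saddle, so $F=e+O(\nu^2)$ there.
Integration gives
\begin{equation}\label{eq:split}
\begin{split}
F^u-F^s&=\nu\int_{-\infty}^{\infty}\{F,V-F\}\,ds+o(\nu)\\
&=-\nu\{F,S\}+o(\nu),
\end{split}
\end{equation}
where the integral is along the frozen separatrix.

If $S$ is not constant on $\gamma_e$, then $\{F,S\}$ takes both signs on it.
The two traces are analytic, so they cross topologically at an isolated point.
A topological crossing of the stable and unstable manifolds of a hyperbolic periodic orbit implies positive entropy~\cite{BW}.
It remains to show that, for $k\neq1$, $S$ cannot be constant on all small curves $\gamma_e$.

Parametrize $\gamma_e$ by
\begin{equation*}
A_2\cos(kX-\tau)=e\beta,\qquad A_2\sin(kX-\tau)=e\chi .
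\end{equation*}
The conditions $F=e$ and $V_x=0$ give $A_1\cos X=e(1-\beta)$ and $A_1\sin X=-ke\chi$.
Since $A_1^2/b_1^2+kA_2^2/b_2^2=2$, the curves $\gamma_e$ become the ellipses
\begin{equation*}
(\beta-\beta_*)^2+\kappa\chi^2=\mathrm{const},
\end{equation*}
with $\beta_*\in(0,1)$ and $\kappa>0$ independent of $e$.
Moreover $S=\sqrt e\,\Sigma(\beta,\chi)$, where
\begin{align*}
\Sigma&=\int_0^L\sqrt{2(U+\chi Z)}\,d\xi,\qquad Z=\sin k\xi-k\sin\xi,\\
U&=(1-\beta)(1-\cos\xi)+\beta(1-\cos k\xi).
\end{align*}
For $0<\beta<1$, $U$ is positive on $(0,L)$ with double zeros at the ends, where $Z$ has triple zeros.
Hence $\Sigma$ is analytic near the segment $0<\beta<1$, $\chi=0$.

Suppose that $\Sigma$ is constant on all small ellipses.
Then $\kappa\chi\Sigma_\beta=(\beta-\beta_*)\Sigma_\chi$ near the whole segment, by analytic continuation.
Differentiating in $\chi$ at $\chi=0$ gives
\begin{equation}\label{eq:ellipse}
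\kappa\int_0^L\frac{\cos\xi-\cos k\xi}{\sqrt{2U}}\,d\xi=(\beta_*-\beta)\int_0^L\frac{Z^2\,d\xi}{(2U)^{3/2}} .
\end{equation}

If $n\geq3$, let $\beta\to1$.
Near each interior zero $\xi_1$ of $1-\cos k\xi$, the function $U$ is comparable to $1-\beta+(\xi-\xi_1)^2$.
The left side of Eq.~(\ref{eq:ellipse}) is therefore $O(|\ln(1-\beta)|)$.
At $\xi_1=2\pi q/n$ one has $Z=-k\sin(2\pi q/n)\neq0$, so the right side is at least $c/(1-\beta)$ in modulus.
This is a contradiction.
If $q\geq3$, the same argument applies with $\beta\to0$ and $\xi_1=2\pi$.

Only $k=2$ and $k=1/2$ remain, and they are exchanged by relabeling the waves.
For $k=2$,
\begin{equation*}
\Sigma(\beta,0)=4\int_{-1}^1\sqrt{1-\beta+4\beta w^2}\,dw
\end{equation*}
is analytic on $(-1/3,1)$.
Its first derivative diverges at $\beta=1$.
At $\beta=-1/3$ its first derivative is finite and its second derivative diverges.
Constancy on the ellipses would make this function symmetric about $\beta_*$.
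If $\beta_*\geq1/3$, this contradicts the divergence at $1$.
If $\beta_*<1/3$, it contradicts the divergence at $-1/3$.
This completes the case $\Delta=0$ of Theorem~\ref{th:main}.

\subsection{Equal wavenumbers and small detuning}

Finally let $k=1$ and $\Delta=\mu\bP^{-1/2}$, with $|\mu|\leq C_1$.
This adds $\mu\iota$ to $\mathcal H$, $V$ and $F$.
The function $F$ still has a nondegenerate maximum at $\tau=0$, and we take $e$ a small fixed distance below it.
Now
\begin{equation*}
F=\mathcal A+\mu\iota,\quad S=8\sqrt{\mathcal A},\quad \mathcal A=|A_1+A_2\exp(i\tau)| ,
\end{equation*}
so that $-\{F,S\}=\mu S_\tau$.

The difference $F^u-F^s$ is smooth in $(\nu,\mu)$ and vanishes at $\nu=0$.
It also vanishes at $\mu=0$.
Indeed, both traces then lie on one level curve of the third integral $|b_2z_1-b_1z_2|^2/\bP$, which tends to $2(b_1^2+b_2^2)-F^2$ as $\nu\to0$.
Together with Eq.~(\ref{eq:split}), this gives
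\begin{equation*}
F^u-F^s=\nu\mu\,\big(S_\tau+o(1)\big)
\end{equation*}
uniformly in $\mu$.
Since $S_\tau$ changes sign on $\gamma_e$, the traces cross for all $0<|\mu|\leq C_1$ once $\bP$ is large.
This completes the proof for the region (\ref{eq:region}).

\end{document}
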